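# Primitive maximal cocliques in the generating graphs of the alternating and symmetric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelsey and Roney-Dougal determined which intransitive maximal subgroups of $S_n$ and $A_n$ are maximal cocliques in the generating graph, and Kelsey treated the imprimitive ones for large $n$. We treat the primitive maximal subgroups for all large $n$. One conjugacy class in $A_n$ remains undecided when $n$ is a Mersenne prime. We also prove a conjecture of Cameron, Lucchini and Roney-Dougal for $S_p$ and $A_p$, for every sufficiently large prime $p$.

## 1. Introduction

The generating graph of a finite group $G$ has the non-identity elements as vertices, two being adjacent when they generate $G$. The non-identity elements of a maximal subgroup $M$ form a coclique. We call $M$ a *maximal coclique* if this coclique is maximal, that is, if for every $x\in G\setminus M$ there is $y\in M$ with $\langle x,y\rangle=G$.

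For $G\in\{S_n,A_n\}$, the best previous results that I know are these.

* Kelsey and Roney-Dougal [KR] proved that, for $n\ge7$ and $n/2<k<n$, the group $(S_k\times S_{n-k})\cap G$ is a maximal coclique except when $G=S_n$ and $\gcd(n,k)>1$.
* Kelsey [K] proved that, for sufficiently large $n$, all imprimitive maximal subgroups are maximal cocliques.
* Primitive subgroups have been treated only in special degrees. The paper [KR] covers primes not of the form $(q^d-1)/(q-1)$, and [K] covers a further restricted set of degrees.

Below, $\mathrm{AGL}_d(p)$ (with $p$ prime) acts on $n=p^d$ points, and $\mathrm{P\Gamma L}_d(q)$ acts on $n=(q^d-1)/(q-1)$ points. Subgroups are described up to conjugacy in $S_n$.

**Theorem A.** *Let $n$ be sufficiently large, and let $M\neq A_n$ be a primitive maximal subgroup of $G\in\{S_n,A_n\}$.*

1. *Let $G=S_n$. Then $M$ is a maximal coclique if and only if $M=\mathrm{AGL}_d(p)$, or $M=\mathrm{P\Gamma L}_d(q)$ with $n$ even.*
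2. *Let $G=A_n$, and exclude the case where $n$ is a Mersenne prime and $M=\mathrm{AGL}_1(n)\cap A_n$. Then $M$ is a maximal coclique if and only if*
   * *$M=\mathrm{P\Gamma L}_d(q)\cap A_n$, or*
   * *$M=\mathrm{AGL}_d(p)\cap A_n$, where $p=2$, or $d=1$, or $d$ is odd and $p\in\{3,5,7\}$.*

The subgroup $A_n$ is a maximal coclique of $S_n$. Indeed, each odd $x$ lies in a generating pair $\{x,y\}$ by Piccard's theorem [P], and one of $y$, $xy$ is even. So Theorem A, together with [KR] and [K], decides the question for every maximal subgroup of $S_n$ and $A_n$ in large degree, apart from the excluded class.

Cameron, Lucchini and Roney-Dougal [CLR, Conjecture 4.7] conjectured that the conclusion of the next theorem holds for every finite group whose generating graph has no isolated vertex. In [KR] it is proved for $S_p$ and $A_p$ when $p\ne(q^d-1)/(q-1)$. We remove that restriction for large $p$, including Mersenne primes.

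**Theorem B.** *Let $p$ be a sufficiently large prime and $G\in\{S_p,A_p\}$. Two vertices of the generating graph have the same neighbours if and only if they lie in the same maximal subgroups.*

I have not computed the thresholds, and I have not decided the case excluded in Theorem A. The proofs use the classification of finite simple groups through [GMPS]. They use neither [K] nor a computer.

## 2. Tools

Permutations act on the left of a set $\Omega$ of size $n$, and $n$ is always large. The quadratic character of a field of odd order is $\chi$. All multiplicative characters vanish at $0$.

Call $\mathrm{AGL}_k(r)$ (with $r$ prime) *affine* and $\mathrm{P\Gamma L}_k(r)$ *projective*. We use three standard facts about these groups in degree $n$.

* **(F1)** A non-identity element fixes at most $n/2$ points. In the affine case the number of fixed points is $0$ or divides $n$. In the projective case it is at most $\max(n/r+1,\,2\sqrt n)$.
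* **(F2)** An element of $\mathrm{P\Gamma L}_k(r)$ of order at least $n/4$ lies in $\mathrm{PGL}_k(r)$.
* **(F3)** An element of $\mathrm{P\Gamma L}_k(r)$ that fixes a point stabilises a hyperplane, which has $(n-1)/r$ points.

For linear maps, (F1) follows by considering eigenspaces. Suppose $g$ involves a field automorphism of order $e>1$ with fixed field $\mathbb F_s$. Its fixed points form independent $\mathbb F_s$-subgeometries, and the minimal polynomial of $g^e$ is defined over $\mathbb F_s$. So the number of fixed points of $g$ and the projective order of $g^e$ are both at most $(s^k-1)/(s-1)\le2\sqrt n$. This gives (F1) and (F2). Fact (F3) holds because the point–hyperplane incidence matrix is non-singular.

**Proposition 2.1.** *Let a primitive group of degree $n$, not containing $A_n$, contain an element $y$ of order at least $n/4$ with at most eight cycles. Then it lies in a group $K$ that is affine, projective, or of product type. Here product type means that $K=S_a\wr S_\ell$ in product action, with $a\ge5$ and $\ell\ge2$, and that $y$ is intransitive on the $\ell$ coordinates.*

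*Proof.* By [GMPS, Theorem 1.3], with finitely many exceptions, a primitive group with an element of order at least $n/4$ has one of the following socles:

* an elementary abelian group;
* $A_m^\ell$, acting on $\ell$-tuples of $j$-subsets;
* $\mathrm{PSL}_k(r)^\ell$, acting on $\ell$-tuples of points or of hyperplanes.

An element of $S_m$ has at least $(m-1)/2$ cycles on $2$-subsets. By [LW] it has at least as many on $j$-subsets for $2\le j\le m-2$. This settles $\ell=1$.

If $\ell\ge2$, the group lies in $S_a\wr S_\ell$. Suppose $y$ is transitive on the coordinates. Then $y^\ell$ is conjugate to some $(b,\dots,b)$. This element has at least $(2^{\ell-1}-1)(a-1)$ cycles on tuples with exactly two distinct entries. Hence $(2^{\ell-1}-1)(a-1)\le8\ell$, which bounds $n$. ∎

In product type, $y$ acts componentwise on a decomposition $\Omega=\Omega_1\times\Omega_2$, where each $|\Omega_i|$ is a positive power of $a$. This has two consequences.

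* **(P1)** Every fixed point of $y$ lies in a $y$-invariant set whose size divides $n$ and lies in $[5,n/5]$.
* **(P2)** If $y$ has at most three cycles, then it is a single cycle on one factor, say $\Omega_1$. Moreover, its cycle type is neither $(n)$ nor $(n/2,n/2)$.

For the last assertion, note that a $j$-cycle on $\Omega_2$ yields $\gcd(j,|\Omega_1|)$ cycles on $\Omega$, and that neither $|\Omega_2|$ nor $|\Omega_2|/2$ is coprime to $a$.

We use **Weil's bound** in the following form [W, §2]. Let $\theta_1,\dots,\theta_s$ be algebraic and pairwise non-conjugate over $\mathbb F_q$. Let $\psi_i$ be characters of $\mathbb F_q(\theta_i)^*$, not all trivial. Then
$$\Big|\sum_{a\in\mathbb F_q}\prod_i\psi_i(\theta_i+a)\Big|\le\Big(\sum_i\deg\theta_i-1\Big)\sqrt q .$$

A *field structure* on a $d$-dimensional $\mathbb F_q$-space $V$ is an $\mathbb F_q$-linear isomorphism $\phi:V\to\mathbb F_{q^d}$.

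**Lemma 2.2.** *Fix $s\ge2$. Let $F$ be a finite field, and let $\psi_1,\dots,\psi_s$ be characters of $F^*$, not all trivial.*

1. *If $\lambda_1,\dots,\lambda_s$ are pairwise independent linear forms on $F^r$, then the mean of $\prod\psi_i(\lambda_i)$ is $O(|F|^{-1/2})$.*
2. *If $F=\mathbb F_{q^d}$ and $v_1,\dots,v_s\in V$ are pairwise independent, then the mean of $\prod\psi_i(\phi v_i)$ over field structures $\phi$ is $O(|F|^{-1/s})$.*
3. *In (2), if $q$ is odd and $|F|$ is large, then the signs $\chi(\phi v_i)$ can be prescribed arbitrarily.*

*Proof.* For (1), choose a direction on which no $\lambda_i$ vanishes. On all but a proportion $O(1/|F|)$ of the lines in that direction, the $\lambda_i$ have distinct zeros, and Weil's bound applies.

For (2), let the $v_i$ span a space of dimension $r\le\min(s,d)$. A random linear map from it to $F$ fails to be injective with probability $O(q^{r-1-d})=O(|F|^{-1/s})$. Now apply (1).

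For (3), expand $\prod(1\pm\chi(\phi v_i))$ and apply (2). ∎

## 3. Necessity in Theorem A

Let $M$ be a maximal coclique. If $x$ is a $3$-cycle or a double transposition and $\langle x,y\rangle$ is transitive, then $y$ has at most three cycles. By Jordan's theorem, $M$ contains no $3$-cycle. So $M$ contains such a $y$, and Proposition 2.1 applies to $M$.

Suppose $M\le S_a\wr S_\ell$. Take a $3$-cycle $x$ on tuples that differ only in the first coordinate. Any $y\in M$ with at most three cycles has an orbit on coordinates that avoids the first one. The fibres of the projection to these coordinates are blocks for $\langle x,y\rangle$, a contradiction.

By maximality, therefore, $M=X\cap G$ with $X$ affine or projective.

Suppose $X$ is projective, $G=S_n$ and $n$ is odd. Take a $3$-cycle $x$. By (F2), any $y\in M$ with at most three cycles lies in $\mathrm{PGL}_d(q)$. This group is generated by $\mathrm{PSL}_d(q)$ and an $n$-cycle, so it lies in $A_n$. Thus $\langle x,y\rangle\ne G$, a contradiction.

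Finally, let $X=\mathrm{AGL}_d(p)$ and $G=A_n$, with $p$ odd and $d\ge2$. Suppose that $d$ is even or $p\ge11$. Identify a line $L$ with $\mathbb F_p$ and choose $x$ as follows.

* If $d$ is even, $x$ is a $3$-cycle in $L$.
* If $d$ is odd, $x=(0\;1)(b\;c)$, where $b,b-1,c,c-1$ are non-zero squares. Such $b\ne c$ exist since $p\ge11$.

Suppose $\langle x,y\rangle=A_n$ with $y\in M$. The $p$-elements of $X$ have order less than $p(d+1)<n$, so $y$ is not an $n$-cycle. By parity, $y$ has three cycles.

Assume $y$ has no fixed point. Then all its cycle lengths are divisible by $p$, since otherwise the barycentre of a cycle would be fixed. As $x$ joins the three cycles in a tree, there is a labelling $h:\Omega\to\mathbb F_p$ with $h(yu)=h(u)+1$ and $h(xu)=h(u)$. Its fibres are blocks, a contradiction.

So $y$ fixes a point $\alpha$, which $x$ must move. Take $\alpha$ as origin.

* If $y$ is reducible, its other cycles are $W\setminus\{0\}$ and $\Omega\setminus W$ for a subspace $W$. Then $L\setminus\{\alpha\}$ lies in one of them.
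* If $y$ is irreducible, they are the squares and the non-squares of a field structure. For $d$ even, $L\setminus\{\alpha\}$ again lies in one of them. For $d$ odd, the two points of the transposition not involving $\alpha$ lie in one of them.

In every case $\langle x,y\rangle$ is intransitive. This proves necessity.

**Setting for §§4–7.** Let $M=X\cap G$ be one of the groups asserted to be maximal cocliques. Suppose that $x\in G\setminus M$ satisfies $\langle x,y\rangle\ne G$ for all $y\in M$. Let $S$ be the support of $x$.

We are in the *half case* if $G=A_n$ and either $X$ is affine with $p$ odd, or $X$ is projective with $n$ even. Otherwise we are in the *full case*.

Each $y$ used below lies in $M$, is odd if $G=S_n$, and satisfies the order and cycle hypotheses of Proposition 2.1. This can be read from its cycle type. So whenever $\langle x,y\rangle$ is primitive, it lies in a group $K$ as in that proposition. We shall derive a contradiction.

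## 4. Affine groups

### 4.1. Dimension one

We extend the two-point argument of [KR, §5]. Let $Y_\alpha=\langle y\rangle$ be the group of dilations $u\mapsto\alpha+\lambda(u-\alpha)$, with $\lambda$ restricted to squares in the half case. Call $\alpha\in S$ *good* if $\langle x,Y_\alpha\rangle$ is transitive.

In the full case every $\alpha\in S$ is good. In the half case, applying Proposition 2.1 to a translation gives $|S|\ge p/2$. The sum $\sum_{u\in S}\chi((u-\alpha)(xu-\alpha))$ equals $|S|-2$ if $\alpha\in S$ is not good. By Weil's bound, the sum of its squares over all $\alpha$ is $O(p^{5/2})$. So all but $O(\sqrt p)$ points of $S$ are good.

For good $\alpha$, the group $K$ is affine. Otherwise (F3) gives one of two possibilities. Either we are in the half case and $r=2$, so that $p$ is a Mersenne prime, which is excluded. Or $r=p-1$ is a power of $2$, and $y$ is a $2$-element of $\mathrm{PGL}_2(r)$ of order greater than $2$, which is impossible. In particular, $x$ fixes at most one point.

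Let $u\ne w$ lie in $S$. Suppose the line through $(u,xu)$ and $(w,xw)$ meets the diagonal at $(\alpha,\alpha)$, with $\alpha$ good. Let $\lambda$ be its slope, and put
$$\mu=\frac{w-\alpha}{u-\alpha}=\frac{xw-w}{xu-u}.$$
The dilation at $\alpha$ of ratio $\lambda$ agrees with $x$ at two points, so it is not in $K$. The dilation $z$ of ratio $\mu$ satisfies $xzu=zxu$. If $z\in K$, then the commutator of $x$ and $z$ is a translation of $K$ with a fixed point. Then $x$ commutes with $z$ and fixes $\alpha$, which is false. Hence we are in the half case, and
$$\chi(\lambda)=\chi(\mu)=-1. \tag{1}$$

In the full case put $\Sigma=S$. In the half case let $\Sigma$ be the larger of the two subsets of $S$ on which $\chi(xu-u)$ is constant. Regard the diagonal as the line at infinity. By (1), the points $(u,xu)$ with $u\in\Sigma$ determine $O(\sqrt p)$ directions.

Szőnyi [Sz] proved that $j\le p$ non-collinear points of $\mathrm{AG}(2,p)$ determine at least $(j+3)/2$ directions. So $x$ agrees on $\Sigma$ with some $g\in X$. In the full case this gives $x=g$, a contradiction.

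In the half case, $h=g^{-1}x\ne1$ fixes at least $(p-1)/2$ points. Let $w\in S$ be moved by $h$. The lines from $(w,xw)$ to the points $(u,gu)$ meet the diagonal in distinct points. So (1) gives
$$\chi((gu-xw)(u-w))=-1$$
for all but $O(\sqrt p)$ fixed points $u$ of $h$. Thus $h$ fixes at most $p/2+O(\sqrt p)$ points. We can therefore choose a second such point $w'$ with $\{w',hw'\}\ne\{w,hw\}$. By Weil's bound, the two conditions together allow only $p/4+O(\sqrt p)$ fixed points. This is a contradiction.

### 4.2. Dimension at least two

**Step 1: $|S|\ge n/2$.** Choose an origin $\alpha\in S$ and a field structure. Let $y$ generate the multiplicative group, or its squares in the half case. If $\langle x,y\rangle$ is transitive then it is primitive, and (P1) and (F1) give the claim.

Transitivity is automatic in the full case. In the half case, $d$ is odd and $p\in\{3,5,7\}$. If $S$ is not collinear, take $u\in S$ and $\alpha\in S$ off the line through $u$ and $xu$. Then choose the field structure so that $u$ and $xu$ have opposite signs.

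Otherwise $S$ lies in a line $\mathbb F_p$. Let $Q$ and $N$ be the non-zero squares and the non-squares of $\mathbb F_p$. We need $\alpha\in S$ such that the even permutation $x$ stabilises neither $\alpha+Q$ nor $\alpha+N$. For $p=5,7$ these $2p$ sets are distinct.

* If $p=5$, then $x$ stabilises at most two $2$-subsets of the line, while $|S|\ge3$.
* Suppose $p\in\{3,7\}$ and $x$ has a cycle $(a\,b\,c)$. The ratios $\frac{b-a}{c-a},\frac{c-b}{a-b},\frac{a-c}{b-c}$ have product $-1$. So one is a non-square, and one of $a,b,c$ works.
* If $p=7$ and $x$ has type $5$, $7$ or $4\cdot2$, then it stabilises at most one $3$-subset of the line.
* Suppose $p=7$, $x=(a\,b)(c\,e)$, and no $\alpha$ works. Then $c-a,e-a,c-b,e-b$ all have the same sign. But two distinct translates of $Q$, or of $N$, share only one point.

**Step 2: choice of a direction.** Call a direction $\langle v\rangle$ *straight* if the vectors $x(u+v)-x(u)$, for $u\in\Omega$, are all proportional. We claim that at least two directions are not straight.

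Suppose otherwise. For $p=2$, the straight vectors together with $0$ form a subspace. It must be the whole space, so $x$ is affine. For odd $p$, every $2$-space has a basis $v,w$ with $v,w,v+w$ straight. The first two give
$$x(u+av+bw)=x(u)+f(a)v'+g(b)w'$$
with $v',w'$ independent. The third forces $f$ and $g$ to be linear. So $x$ is affine on every plane, and hence affine. This proves the claim.

Put $C=4$ in the full case and $C=7^5$ in the half case. If $x$ stabilised all but at most $C$ lines in each of two directions, then $|S|\le2Cp<n/2$. So there is a non-straight $v$ such that more than $C$ lines parallel to $v$ are not stabilised by $x$.

Choose $u,u'$ such that $\delta=x(u+v)-xu$ and $\delta'=x(u'+v)-xu'$ are independent and $\delta\notin\langle v\rangle$. Choose a linear form $h$ with
$$h(v)=1,\qquad h(\delta)=0,\qquad h(\delta')\ne0 .$$
Put $R=\{xu,\,x(u+v),\,xu',\,x(u'+v)\}$, and let $\pi$ be projection along $v$.

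**Step 3: choice of $y$.** Choose a line $L$ parallel to $v$ with $xL\ne L$ and $L\cap R=\emptyset$. In the half case we ask for more. First choose $b$ with $\pi b\ne\pi xb$ and $\pi b\notin\pi R$. Then require $\pi L$ to lie outside the affine span of $\pi(R\cup\{b,xb\})$. The value of $C$ allows this.

Put the origin in $L$, so that $\Omega=L\oplus W$ with $W=\ker h$. Choose a field structure on $W$. In the half case, use Lemma 2.2(3) to make $\pi R$ and $\pi xb$ consist of squares and $\pi b$ a non-square.

Let $t$ be translation by $v$. Let $z$ fix $L$ pointwise and generate the multiplicative group of $W$, or its squares in the half case. Then $y=tz$ has type
$$(p,\;n-p)\qquad\text{or}\qquad\big(p,\;\tfrac{n-p}2,\;\tfrac{n-p}2\big).$$
The group $\langle x,y\rangle$ is transitive, and $R$ lies in one cycle of $y$.

Call $h':\Omega\to\mathbb F_p$ a *height* if $h'(yw)=h'(w)+1$ for all $w$. A height differs from $h$ by a constant on each cycle. Therefore $h'(w+v)=h'(w)+1$, and
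$$h'(x(u+v))=h'(xu),\qquad h'(x(u'+v))\ne h'(xu'). \tag{2}$$

Consider a non-trivial $y$-invariant partition into parts of equal size, and a part that meets $L$.

* If the part contains $L$, then it equals $L$, as otherwise it has more than $n/2$ points. The partition then consists of the lines parallel to $v$. (In the half case, a part meeting both long cycles has even size.)
* Otherwise the part consists of one point of $L$ and one $z$-orbit from each long cycle, since its size divides $n$. The partition then consists of the fibres of a height.

The first partition is not $x$-invariant because $v$ is not straight, and the second is not $x$-invariant by (2). So $\langle x,y\rangle$ is primitive.

**Step 4: no $K$ exists.** Suppose $K$ is of product type. By (P2), $a=p$ and $\ell=d$. The points within Hamming distance $1$ of $L$ form a $y$-invariant set of size at most $dp^2$. It properly contains $L$, so $dp^2>n/2$, whence $d=2$. The two coordinate partitions are then the lines parallel to $v$ and the fibres of a height. By primitivity $x$ interchanges them, contrary to (2).

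Suppose $K=\mathrm{P\Gamma L}_k(r)$. Then $y$ is linear by (F2), and it is irreducible. For $k=2$ this holds because $y$ has no fixed point. For $k\ge3$ it holds because $p$ is a primitive prime divisor of $r^k-1$, by Zsigmondy's theorem. So all cycles of $y$ have equal length, which is false.

Suppose $K$ is affine. In its geometry, $L=\operatorname{Fix}(z)$ is a line, and the cycle type shows that $z$ is irreducible on a complement. The $p$-element $t$ commutes with $z$, so it is a $K$-translation along $L$. Hence some height $h'$ is $K$-affine. Since $xtx^{-1}$ is also a $K$-translation, $h'(x(w+v))-h'(xw)$ is independent of $w$. This contradicts (2), and the affine case is complete.

## 5. Projective groups: the support is large

From now on $X=\mathrm{P\Gamma L}_d(q)$. In the half case $q$ is odd and $d$ is even.

**Lemma 5.1.** $|S|>n/(\log n)^3$.

*Proof.* Suppose not. A random field structure identifies $\Omega$ with the cyclic group $C=\mathbb F_{q^d}^*/\mathbb F_q^*$. Let $Y$ be $C$, or its subgroup of squares in the half case. Fix $\alpha\in S$ and put $y=x\alpha/\alpha\in C$. In the half case $x$ is even, so we can also fix $\gamma\in S$ with $\{\gamma,x\gamma\}\ne\{\alpha,x\alpha\}$.

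Consider the event that $y$ generates $Y$ and, in the half case, that $x\gamma/\gamma\notin Y$. Expand its indicator in characters of $C$ by Möbius inversion. The coefficients have total absolute value at most $2^{\omega(n)}=n^{o(1)}$, where $\omega(n)$ is the number of prime divisors of $n$. By Lemma 2.2(2), the event has probability at least
$$\frac{\varphi(|Y|)}{2n}-n^{-1/4+o(1)}\ge\frac c{\log n}$$
for an absolute constant $c>0$.

For each prime $r\mid n$, fix $c_r\in C$ of order $r$. Consider two further events.

(a) Some $c_r\alpha$ lies in $S$. By $2$-transitivity, this has probability at most $\omega(n)|S|/(n-1)$.

(b) Some $\beta\in S\setminus\{\alpha\}$ has $x\beta=y\beta$. For each $\beta$, this says that one of $q-1$ non-zero quadratic polynomials over $\mathbb F_{q^d}$ vanishes at the images of a basis. A random linear map is invertible with probability at least $1/4$. So (b) has probability $O(|S|/n)$.

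Hence we can arrange the first event while avoiding (a) and (b). Then $\langle x,y\rangle$ is transitive.

Let $B\ni\alpha$ be a non-trivial block. Since $xB=yB$, transitivity forces $xB\ne B$, so $B\subseteq S$. As (a) fails, $B$ has trivial stabiliser in $Y$. Thus $B=\{\alpha,\beta\}$, with $\beta$ in the other cycle of $y$. Then $x\beta=y\beta$, which is (b).

So $\langle x,y\rangle$ is primitive. Now (P2) and (F1) give $|S|\ge n/2$, a contradiction. ∎

## 6. Projective groups with $d\ge3$

Let $m=(n-1)/q$ be the size of a hyperplane. For any permutation $s$ of $\Omega$, double counting gives
$$\text{the mean of }|sH\setminus H|\text{ over hyperplanes }H\ =\ |\operatorname{supp}s|\,q^{d-2}/n. \tag{3}$$
Geometric terms refer to the geometry of $X$, unless they are prefixed by $K$.

### 6.1. The case $q\ge4$, and the full case with $q=3$

Let $H$ be a hyperplane and $\alpha\notin H$. Regard $\Omega\setminus H$ as a vector space with origin $\alpha$, and identify it with $E=\mathbb F_{q^{d-1}}$ by a field structure. Let $Y=\langle y\rangle$ be $E^*$, or its squares in the half case. Then $H$ is a cycle of $y$, and $y$ has type
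$$(1,\,m,\,(q-1)m)\qquad\text{or}\qquad\big(1,\,m,\,\tfrac{q-1}2m,\,\tfrac{q-1}2m\big).$$
The group $Z=Y\cap\mathbb F_q^*$ is non-trivial and fixes $H$ pointwise.

**Claim.** *If $\langle x,y\rangle$ is transitive, then it lies in a conjugate $K$ of $X$ for which $H$ is a $K$-hyperplane.*

For $0<j<q$, the number $1+jm$ does not divide $n=1+qm$, since it would then divide $q-j<m$. This gives primitivity and excludes product type by (P1). It also excludes affine $K$, because non-identity elements of $Z$ fix $1+m$ points.

So $K=\mathrm{P\Gamma L}_k(r)$, and by (F3) the number $qm/r$ is a sum of cycle lengths. If $qm/r\equiv1\pmod m$, then it divides $q<m$ and so equals $1$. This is impossible, as $qm$ is not a prime power. Hence $qm/r=jm$ with $j=q/r$. The cycle type forces $j=1$, and the invariant $K$-hyperplane is $H$. This proves the claim.

By (3) and Lemma 5.1, we can fix $H$ such that $D=xH\setminus H$ has at least two points, and more than $q$ points if $d\ge4$.

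**Step 1: $D$ is an affine hyperplane of $\Omega\setminus H$.** Take any $\alpha\in D$. In the half case $D$ is not collinear, so we can choose the field structure so that $D$ contains a non-zero square and a non-square. Then $\langle x,y\rangle$ is transitive.

By the claim, $xH$ is a $K$-hyperplane through $\alpha$, and $Z$ consists of $K$-homologies with centre $\alpha$. So $|D|=q^{d-2}$, and $D$ is invariant under the dilations with centre $\alpha$ and ratio in $Z$.

This holds for all $\alpha\in D$. So $D$ is invariant under the translations by $\mu(1-\lambda)(\alpha-\beta)$, for $\lambda,\mu\in Z$ and $\alpha,\beta\in D$. Since $Z$ generates $\mathbb F_q$ additively, $D$ is an affine subspace.

**Step 2: the two affine geometries agree.** The complement of $H\cup xH$ has $q^{d-1}-q^{d-2}\ge(1-1/q)^2n$ points. By (F1), no non-identity element of a conjugate of $X$ fixes this many. So we can fix $\alpha\in S\setminus(H\cup xH)$. Take an *arbitrary* field structure with origin $\alpha$.

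In the half case we need the following estimate. An affine subspace $\Lambda$ of $E$, of codimension at most $2$ and not containing $0$, contains $(\frac12+o(1))|\Lambda|$ squares. For $d=4$, apply Weil's bound on each line of a parallel class in $\Lambda$. For $d\ge6$, use the Gauss sum bound $|\sum_\Lambda\chi|\le|E|^{1/2}$.

In particular, $D$ meets every $Y$-orbit on $E^*$. So $\langle x,y\rangle$ is transitive, and the claim gives $K$. The $Y$-translates of $D$ are the sets $\{u:\operatorname{Tr}(au)=1\}$, with $a$ in a coset $a_0Y$. They are $K$-affine hyperplanes.

Let $u_1,u_2\in E$ be independent, and let $u_3$ lie off the line through them. Then some $a\in a_0Y$ satisfies
$$\operatorname{Tr}(au_1)=\operatorname{Tr}(au_2)=1\ne\operatorname{Tr}(au_3).$$
This is clear in the full case. In the half case it follows from the estimate, since $q\ge5$.

So the $K$-affine line through $u_1,u_2$ is the ordinary affine line. A $K$-affine line with no two independent points is a $1$-dimensional subspace. Thus the two affine geometries on $\Omega\setminus H$ agree.

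**Step 3.** By uniqueness of the projective completion, $K=\sigma X\sigma^{-1}$ for a permutation $\sigma$ supported on $H$. The elements $y$ and $\sigma^{-1}y\sigma$ of $X$ agree off $H$, so they are equal. Hence $\sigma|_H$ lies in the regular cyclic (Singer) group induced by $Y$ on $H$.

The element $g=\sigma^{-1}x\sigma\in X$ agrees with $x$ off $H\cup x^{-1}H$. By (F1), it is independent of the field structure. On $H\setminus xH$, which is more than half of $H$, we have $\sigma^{-1}=gx^{-1}$. So $\sigma$ is also independent of the field structure.

Therefore $\sigma|_H$ lies in every Singer subgroup of $\mathrm{PGL}_{d-1}(q)$. Their intersection is an abelian normal subgroup, so it is trivial. Thus $x=g\in X$, a contradiction.

### 6.2. The case $q=2$, and the half case with $q=3$

**Claim.** *If $D=xH\setminus H$ has at least $\sqrt n$ points, then $xH$ is a hyperplane.*

Fix $v\in H\setminus xH$, and a transvection $t$ with centre $v$ and axis $H$. Choose a line $U$ through $v$ and a point of $D$ with the following properties, where $\pi$ is projection from $U$.

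(a) The set $x^{-1}U$ is not $t$-invariant.

(b) Some point $b$ has $b,xb\notin U$ and $\pi b\ne\pi xb$.

If (a) fails, then $U$ contains the $x$-image of the $t$-orbit of $x^{-1}v\notin H$. This excludes at most one line. If (b) failed for two lines, then $xb$ would lie on the line through $v$ and $b$ for all but $O(1)$ points $b$. That would give $|D|=O(1)$. So $U$ exists.

All but $O(1)$ points $a\in x^{-1}D$ have $a,xa\notin U$, and the fibres of $\pi$ have bounded size. So we can choose four such points $a_1,\dots,a_4$ greedily, with the $\pi a_i$ independent and with the five sets $\{\pi a_i,\pi xa_i\}$, $\{\pi b,\pi xb\}$ pairwise disjoint.

Choose a complement $W$ to $v$ in $H$ that contains $a_1,a_2$ but neither of $a_3,a_4$. Give the underlying vector space of $W$ a field structure. If $q=3$, then $d$ is even, so $\chi\circ\pi$ is defined on $\Omega\setminus U$. In that case use Lemma 2.2(3) to make it $+1$ at $a_1,xa_1,a_3,xa_3,b$, and $-1$ at $a_2,xa_2,a_4,xa_4,xb$.

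Let $z$ be the identity on $U$ and generate the group of non-zero squares on $W$. Put $y=tz$. Its cycle type is
$$(1,2,\mu,\mu,2\mu)\ \text{ with }\mu=2^{d-2}-1,\qquad\text{or}\qquad(1,3,\mu,\mu,2\mu,2\mu,6\mu,6\mu)\ \text{ with }\mu=\tfrac{3^{d-2}-1}4 .$$
The short cycles are $\{v\}$ and $U\setminus\{v\}$. The long cycles are $W$, $H\setminus(W\cup\{v\})$ and $\Omega\setminus(H\cup U)$, each split in two by $\chi\circ\pi$ when $q=3$.

By construction, the long cycles lie in one orbit of $\langle x,y\rangle$. The point $v$ is moved by $x$. The set $U\setminus\{v\}$ is not $x$-invariant because it meets $D$, and $U$ is not $x$-invariant by (a). So $\langle x,y\rangle$ is transitive.

Write $n=q+1+J\mu$, where $J=4$ or $18$. A $y$-invariant set containing $v$ has size $c+j\mu$ with $c\in\{1,q+1\}$. Suppose $j>0$ and $n=e(c+j\mu)$. Since $\mu$ is large, $ec=q+1$ and $ej=J$. As $q+1\nmid J$, we get $e=1$.

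So the only possible non-trivial block containing $v$ is $U$. If $U$ were a block, then the block $x^{-1}U$ would contain a fixed point of $t$, contrary to (a). Hence $\langle x,y\rangle$ is primitive, and (P1) excludes product type.

Since $t$ fixes $(n-1)/q$ points, (F1) shows that $K$ is projective with $r\le q$. If $q=3$ then $n$ is even, so $r\ne2$. Thus $K$ is conjugate to $X$, and $t$ is a $K$-transvection with axis $H$. Its centre is fixed by $y$, so it is $v$.

Now $xH$ is a $K$-hyperplane not through $v$. So $|D|=q^{d-2}$, and no $t$-orbit contains two points of $D$.

This holds for all $v\in H\setminus xH$. So every direction determined by $D$ in the affine space $\Omega\setminus H$ lies in $H\cap xH$. Let $\Lambda$ consist of $0$ and the vectors with direction in $H\cap xH$. Then $|\Lambda|=q^{d-2}$, so $D-a=\Lambda$ for all $a\in D$. Hence $\Lambda$ is a subspace and $xH$ is a hyperplane. This proves the claim.

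Put $H'=xH$ when $|xH\setminus H|\ge\sqrt n$, and $H'=H$ otherwise. Each $H'$ is a hyperplane differing from $xH$ in $O(\sqrt n)$ points, so $H\mapsto H'$ is a bijection. Three distinct hyperplanes meet in $n/q^2+O(1)$ points if they lie in a pencil, and in $n/q^3+O(1)$ points otherwise. So this bijection preserves pencils, and it is induced by some $g\in X$.

Put $s=g^{-1}x\ne1$. By (3), $s$ moves $O(\sqrt n)$ points. If $sH\ne H$, then $xH\ne H'$, so $gH=H$. Choose $a$ with $sa\neq a$. Then $g$ fixes the $2q^{d-2}$ hyperplanes that contain exactly one of $a$ and $sa$. By (F1) in the dual space, $g=1$. So $x=s$, contrary to Lemma 5.1.

## 7. The projective line

Suppose there is a sequence of counterexamples with $d=2$ and $q\to\infty$. We pass to subsequences freely, and $f\gg g$ means $f\ge cg$ for a constant $c>0$. The *Mersenne case* is the half case with $q$ a Mersenne prime.

Put $P=\mathrm{PGL}_2(q)$. By Dickson's theorem [H, II.8.27], a subgroup of $P$ is cyclic, dihedral, of order at most $60$, contained in a point stabiliser, or conjugate to a subfield group $\mathrm{PSL}_2(q_0)$ or $\mathrm{PGL}_2(q_0)$. In particular, a subgroup not containing $\mathrm{PSL}_2(q)$ has $O(q)$ involutions.

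A *torus* $T$ is either the pointwise stabiliser in $P$ of two points (*split*) or a Singer subgroup (*non-split*). There are $q^2/2+O(q)$ tori of each type, and distinct tori meet trivially. The *reflections* of $T$ are the involutions in $N_P(T)\setminus T$. An involution is a reflection of $O(q)$ tori.

Let $Y_T=\langle y\rangle$ be $T$, or in the half case its subgroup of squares $T\cap\mathrm{PSL}_2(q)$. The one or two regular orbits of $Y_T$ are its *classes*.

Call $T$ *good* if $\langle x,Y_T\rangle$ lies in a conjugate $K$ of $X$. Let $K^0\le K$ be the corresponding conjugate of $P$. By (F2), $Y_T$ lies in a torus $T^K$ of $K^0$ with the same type and the same classes.

**(R)** A reflection of $T^K$ is a reflection of $T$ in the full case. The same holds in the half case if it interchanges the classes, or equivalently if it has no fixed point.

Indeed, such an involution inverts $Y_T$, so it is determined by the image of one point of a class.

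### Step 1. Generic tori

For $u,xu,w,xw$ distinct, let $\lambda(u,w)$ be their cross-ratio. Let $N_\lambda$ be the number of pairs $(u,w)$ with cross-ratio $\lambda$.

For fixed $\lambda$ and $u$, the condition says that $xw=g_uw$ for a certain $1\ne g_u\in P$ fixing $u$ and $xu$. Each $g_u$ arises from at most two points $u$, and distinct elements of $P$ agree at no more than two points. So Cauchy–Schwarz gives
$$N_\lambda=O(q^{3/2}). \tag{4}$$

Call $T$ *generic* if it has the following properties.

* **(G1)** Each $1\ne z\in T$ satisfies $zxu=xzu$ for fewer than $|S|/10$ points $u\in S$.
* **(G2)** In the half case, at least $|S|/4-2$ points $u\in S$ have $u,xu$ in the same class, and at least $|S|/4-2$ have them in different classes.

All but $O(q^{3/2})$ tori are generic. For (G1), each offending $z$ yields $\gg|S|^2$ quadruples $(u,w,zu,zw)$ with $\lambda(u,w)=\lambda(zu,zw)$. Each such quadruple determines $z$, since it also gives the images of $xu$ and $xw$. By (4), there are only $\sum N_\lambda^2=O(|S|^2q^{3/2})$ quadruples in all.

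For (G2), the classes are the level sets of $\chi\circ\Phi$, where $\Phi$ is a binary quadratic form attached to $T$. Lemma 2.2(1) gives
$$\sum_\Phi\Big(\sum_{u\in S}\chi(\Phi(u)\Phi(xu))\Big)^2=O(|S|q^3+|S|^2q^{5/2}).$$
By Lemma 5.1, the inner sum exceeds $|S|/2$ in absolute value for only $O(q^{3/2})$ tori.

If $T$ is generic, then $\langle x,Y_T\rangle$ preserves no partition into pairs. Indeed, the corresponding involution would commute with $x$ and $Y_T$. On each class it would agree with a non-identity element of $T$. Using (G2) in the half case, this contradicts (G1).

### Step 2. Almost all tori of one type are good

*Outside the Mersenne case* we use split tori. Let $T$ be generic, with fixed points $\alpha,\beta$ such that $\alpha,\beta,x\alpha,x\beta$ are distinct. Such tori exist by Lemma 5.1.

The group $\langle x,Y_T\rangle$ is transitive. A non-trivial block containing $\alpha$ is either $\{\alpha,\beta\}$ or, in the half case, $\alpha$ together with a class. We have just excluded the first, and (G2) excludes the second. So $K$ exists.

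Product type is excluded by (P1). If $K$ is affine, then $n$ is a power of $2$, because $y$ has exactly two fixed points. Then $y$ is even, and we are in the Mersenne case. If $K$ is projective, then (F3) forces $k=2$.

So $T$ is good. By (F1), $x$ now fixes $O(\sqrt q)$ points. The argument therefore applies to all but $O(q^{3/2})$ split tori.

*In the Mersenne case* we use non-split tori, which are cyclic $2$-groups. For a permutation $s$, let $\rho(s,T)$ be the number of points $w$ such that the element of $T$ taking $w$ to $sw$ generates $Y_T$. Then
$$\rho(s,T)=n/4+O(\sqrt q)\qquad\text{for }s\in P\setminus N_P(T). \tag{5}$$
To see this, identify $\Omega$ and $T$ with $\mathbb F_{q^2}^*/\mathbb F_q^*$, and fix $\theta\notin\mathbb F_q$. Then $s(\theta+a)=s(1)(\theta'+a)$ for $a\in\mathbb F_q$, where $\theta'\notin\{\theta,\theta^q\}$. The generators of $Y_T$ are the elements on which a character of order $4$ takes the value $-1$. So (5) follows from Weil's bound.

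Let $i_T$ be the involution in $T$, and put $\nu(T)=\rho(xi_Tx^{-1},T)$.

We claim that a generic $T$ with $\nu(T)>0$ is good. Transitivity follows from (G2). Non-trivial blocks have size at least $4$, so they are $i_T$-invariant, and hence $xi_Tx^{-1}$-invariant. Since $\nu(T)>0$, some block is then $Y_T$-invariant, contrary to (G2). So $K$ exists. It is not of product type, by (P2). It is not affine, since affine $2$-elements have order $O(\log n)$. Finally, $k=2$ by Zsigmondy's theorem. This proves the claim.

Take $u,u',xu,xu'$ distinct. Let $s\in P$ fix $u,u'$ and map $xu$ to $xu'$. By (4), $s$ is an involution for only $O(q^{3/2})$ pairs $(u,u')$. For the other pairs, $s$ normalises no non-split torus.

The $(q-1)/2$ non-split tori with $i_Tu=u'$ are permuted transitively by the stabiliser of $u$ and $u'$, which centralises $s$. So by (5), in a proportion $\frac14+o(1)$ of them, the element taking $xu$ to $xu'$ generates $Y_T$. Hence
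$$\sum_T\nu(T)\ge(\tfrac18-o(1))\,|S|^2q .$$
Non-generic tori contribute $O(q^{5/2})$ to this sum. So a good torus exists, and $|S|\ge n-2$.

For good $T$, apply (5) inside $K$ to get $\nu(T)\le n/4+O(\sqrt q)$. (If $xi_Tx^{-1}$ normalises $T^K$, then it equals $i_T$ or interchanges the classes, and $\nu(T)=0$.) Comparing the two bounds shows that all but $o(q^2)$ non-split tori are good.

### Step 3. The group $A=\{g\in P:gxg^{-1}=x^{\pm1}\}$ has $\gg q$ involutions

Call $T$ *special* if it has a reflection $t$ such that $t'=x^{-1}tx$ is also a reflection of $T$.

Since $x\notin X$, it does not normalise $\mathrm{PSL}_2(q)$. So $P\cap xPx^{-1}$ has $O(q)$ involutions. If $t\ne t'$, then $tt'$ determines $T$, so this happens for only $O(q)$ tori. Thus *it suffices to find $\gg q^2$ special tori.*

*Outside the Mersenne case*, take $T,\alpha,\beta$ as in Step 2. Let $t\in K^0$ be the involution with $\alpha\leftrightarrow\beta$ and $x\alpha\leftrightarrow x\beta$. Both $t$ and $t'=x^{-1}tx$ are reflections of $T^K$.

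In the full case, $T$ is special by (R). We record the resulting stronger conclusion:

$$\text{in the full case, all but }o(q^2)\text{ pairs are interchanged by an involution of }C_P(x). \tag{6}$$

In the half case, choose vectors representing the points, and put
$$f_{\alpha\beta}(u)=\chi\big(\det(\alpha,u)\det(\beta,u)\big),\qquad \varepsilon(\alpha,\beta)=f_{\alpha\beta}(x\alpha)f_{\alpha\beta}(x\beta).$$
If $\varepsilon(\alpha,\beta)=-1$, then $t$ interchanges the classes. So $t$ and $t'$ have no fixed points, and $T$ is special by (R). We may therefore assume that $\varepsilon=1$ for all but $o(q^2)$ pairs.

Expanding the definitions gives, whenever no factor vanishes,
$$\varepsilon(\alpha,u)\,\varepsilon(\beta,u)=\pm f_{\alpha\beta}(xu)\,f_{x\alpha,x\beta}(u),$$
with the sign independent of $u$. So for all but $o(q^2)$ pairs $\alpha,\beta$, we have $\varepsilon(\alpha,\beta)=1$, and $f_{\alpha\beta}\circ x=\pm f_{x\alpha,x\beta}$ at all but $o(q)$ points.

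For such a pair, $t$ and $t'$ preserve the classes, and $f_{\alpha\beta}\circ x$ is $t'$-invariant. So $f_{x\alpha,x\beta}$ is $t'$-invariant at all but $o(q)$ points.

Take coordinates with $\alpha=0$, $\beta=\infty$, $x\alpha=\gamma$ and $x\beta=\delta$. By (4) we may assume that $\delta\ne-\gamma$. On each class, $t'$ has the form $u\mapsto a/u$. Hence
$$\chi\big((u-\gamma)(u-\delta)(u-a/\gamma)(u-a/\delta)\big)$$
is constant on all but $o(q)$ points of that class. Weil's bound forces $\{a/\gamma,a/\delta\}=\{\gamma,\delta\}$. So $a=\gamma\delta$ on both classes, and $t'\in P$. Also $t=t'$, since these elements of $K^0$ agree at four points. Thus $T$ is special.

*In the Mersenne case*, let $T$ be a good non-split torus. Here $K=K^0$. Both $T^K$ and its set of reflections are projective lines in the space of $2\times2$ matrices. So there are $z\in T^K$ and a reflection $t$ of $T^K$ such that $zx$ and $tx$ have trace $0$. Then
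$$(zx)^2=(tx)^2=1,\qquad x^{-1}(tz)x=tz^{-1}.$$

One of $t$, $tz$, $z$ is an even permutation. Since $4\mid n$, the even reflections are those without fixed points, and the even elements of $T^K$ form $Y_T$. By (R), all of these lie in $P$.

If $t$ is even for $\gg q^2$ tori, we are done, since then $t\in A$. If $tz$ is even for $\gg q^2$ tori, then these tori are special.

The first alternative holds when $x$ is an involution. Indeed, $t$ then commutes with $x$ and $i_T$, neither of which has a fixed point. If $t$ is odd, its two fixed points form a common $2$-cycle of $x$ and $i_T$. This happens for at most $\frac{q+1}2\cdot\frac{q-1}2$ tori.

In the remaining situation, there are $\gg q^2$ distinct elements $z\in\mathrm{PSL}_2(q)$ with $(zx)^2=1$. Fix one of them, $z_1$. The involution $z_1x$ inverts every $zz_1^{-1}$, so it normalises a subgroup of $\mathrm{PSL}_2(q)$ of order $\gg q^2$. As $q$ is prime, that subgroup is $\mathrm{PSL}_2(q)$ or has a normal Sylow subgroup of order $q$. In both cases its normaliser in $S_n$ lies in $P$. This contradicts $x\notin X$.

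### Step 4. If $g\in P$ and $g^2\ne1$, then $x$ does not agree with $g$ on $\gg q$ points

We first find $\gg q^2$ elements $z$, each lying in $Y_T$ for some good $T$, such that $zg$ is an involution. We need $\operatorname{tr}(zg)=0$. Note that $\operatorname{tr}g\ne0$, so $z\ne1$.

In the full case, the split torus fixing $\alpha,\beta$ contains such a $z$ unless $g\alpha=\beta$ or $g\beta=\alpha$.

In the half case, take $z=1+\xi$, where $\xi$ is a traceless matrix with $\operatorname{tr}(\xi g)=-\operatorname{tr}g$. On this affine plane, $\det\xi$ takes all but $O(1)$ values at least $q-1$ times, since $\det$ is a non-degenerate form on traceless matrices. The type of the torus containing $z$ is given by $\chi(-\det\xi)$, and $z\in Y_T$ exactly when $\chi(1+\det\xi)=1$. Both signs can be prescribed for $\gg q$ values of $\det\xi$. These $z$ lie in distinct tori, so almost all of them lie in good tori.

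Now suppose that $h=g^{-1}x$ has a fixed set $\Sigma$ with $|\Sigma|\gg q$. Each pair of points is interchanged by $q-1$ involutions of $P$, and two distinct pairs by at most one. So, by Chebyshev's inequality, all but $O(q)$ involutions $\tau$ satisfy $|\Sigma\cap\tau\Sigma|\gg q$.

For such $\tau=zg$, the element $(zx)^2=(\tau h)^2$ of $K$ fixes $\Sigma\cap\tau\Sigma$ pointwise. By (F1) it is trivial. So $\tau$ inverts $h$ and stabilises $\Sigma$. These $\gg q^2$ involutions generate a transitive group. Hence $\Sigma=\Omega$ and $x=g$, a contradiction.

### Step 5. Conclusion

Apply Dickson's theorem to $A$, in which $C_P(x)$ has index at most $2$. Since $x\ne1$, its centraliser is not $2$-transitive. So by Step 3, one of the following holds.

(i) $C_P(x)$ contains a conjugate of $\mathrm{PSL}_2(\sqrt q)$.

(ii) $A$ is dihedral or fixes a point, and $B=C_P(x)\cap T_0$ has order $\gg q$. Here $T_0$ is the corresponding torus or unipotent group of order $q$.

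In case (i), that subgroup has two orbits: a subline and its complement. Its centraliser in $S_n$ has order $2$ and is generated by a field automorphism. So $x\in X$, a contradiction.

In case (ii), $x$ stabilises the fixed set of $T_0$. It agrees with an element of $T_0$ on each regular $B$-orbit. By (F1) and Step 4, each of these elements is an involution.

If $q$ is even, then $T_0$ must be unipotent, and it contains all involutions of $A$. By (6), $|B|>q/2$. So $B=T_0$ and $x\in T_0$, a contradiction.

If $q$ is odd, then $T_0$ must be a torus, which has a unique involution. Since $x\notin P$, we can choose coordinates in which $x$ interchanges $0$ and $\infty$, and $xu=-u$ elsewhere. Consider
$$z(u)=\frac{\kappa b^2}{u+b},\qquad b\ne0,\qquad \chi(-\kappa)=\chi(1-4\kappa)=1 .$$
Then $z\in\mathrm{PSL}_2(q)$, and the type of its torus is given by $\chi(1+4\kappa)$. By Weil's bound there are $\gg q^2$ such elements of each type. They lie in distinct tori, since they all map $\infty$ to $0$. So one of them lies in $Y_T$ for a good $T$.

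For this $z$, the element $zx\in K$ fixes exactly three points: $0$ and the two roots of $u^2-bu+\kappa b^2$. But an element of $\mathrm{P\Gamma L}_2(q)$ with at least three fixed points fixes exactly $q_0+1$ points for some subfield $\mathbb F_{q_0}$, and this number is even. This contradiction completes the proof of Theorem A. ∎

## 8. Proof of Theorem B

Elements lying in the same maximal subgroups clearly have the same neighbours. Conversely, let $x,x'$ have the same neighbours, and let $x$ lie in a maximal subgroup $M$. Then $x'$ has no neighbour in $M$. So $x'\in M$ whenever $M$ is a maximal coclique.

The intransitive maximal subgroups are maximal cocliques by [KR], and so is $A_p<S_p$. The other maximal subgroups contain a $p$-cycle, so they are of affine or projective type by Proposition 2.1.

If $p=(q^d-1)/(q-1)$, then $\mathrm{P\Gamma L}_d(q)\le A_p$. To see this, note that this group is generated by $\mathrm{PGL}_d(q)\le A_p$ and the absolute Frobenius map of $\mathbb F_{q^d}$. If $d$ is odd, then $q$ is not a square, since $p$ is prime. So the Frobenius map has odd order. Otherwise $d=2$ and $p$ is a Fermat prime. The Frobenius map then acts on $\mathbb Z/p$ as multiplication by the quadratic residue $2$, which is an even permutation.

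By Theorem A, it remains only to treat $G=A_p$ and $M=\mathrm{AGL}_1(p)\cap A_p$. Suppose $x'\notin M$, and let $U$ be the translation subgroup of $M$. Then $\langle x',U\rangle$ lies in a maximal subgroup $K\ne M$, which must be projective.

All $S_p$-conjugates of $K$ are maximal cocliques. Hence $x\in K$, and then $x'\in cKc^{-1}$ for every $c\in N_{S_p}(\langle x\rangle)$.

Suppose $\langle x\rangle=U$. The intersection of these conjugates is normalised by $\mathrm{AGL}_1(p)$, which is maximal in $S_p$, and it is not normal in $S_p$. So it lies in $\mathrm{AGL}_1(p)$, and $x'\in M$.

Otherwise $x\in N_K(U)\setminus U$. As $U$ is a Singer subgroup of $K$, the order $j$ of $x$ is $O(\log p)$. The centraliser $C_{S_p}(x)\cong C_j\wr S_{(p-1)/j}$ is generated by elements $c$ that move at most $2j$ points. Each commutator $[x',c]$ lies in $K$ and moves at most $4j$ points, so it is trivial by (F1). Thus $x'$ lies in the centre of $C_{S_p}(x)$, which is $\langle x\rangle\le M$.

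Both cases contradict $x'\notin M$. ∎

## References

[CLR] P. J. Cameron, A. Lucchini and C. M. Roney-Dougal, Generating sets of finite groups, *Trans. Amer. Math. Soc.* 370 (2018), 6751–6770.

[GMPS] S. Guest, J. Morris, C. E. Praeger and P. Spiga, On the maximum orders of elements of finite almost simple groups and primitive permutation groups, *Trans. Amer. Math. Soc.* 367 (2015), 7665–7694; arXiv:1301.5166.

[H] B. Huppert, *Endliche Gruppen I*, Springer, 1967.

[K] V. Kelsey, *Base size and generating graphs of primitive permutation groups*, PhD thesis, University of St Andrews, 2022.

[KR] V. Kelsey and C. M. Roney-Dougal, Maximal cocliques in the generating graphs of the alternating and symmetric groups, *Combinatorial Theory* 2(1) (2022), #7; arXiv:2007.12021.

[LW] D. Livingstone and A. Wagner, Transitivity of finite permutation groups on unordered sets, *Math. Z.* 90 (1965), 393–403.

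[P] S. Piccard, Sur les bases du groupe symétrique et du groupe alternant, *Math. Ann.* 116 (1939), 752–767.

[Sz] T. Szőnyi, Around Rédei's theorem, *Discrete Math.* 208/209 (1999), 557–575.

[W] D. Wan, Generators and irreducible polynomials over finite fields, *Math. Comp.* 66 (1997), 1195–1212.
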